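\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\X}{\mathsf{X}}
\renewcommand{\phi}{\varphi}

\title{A Parity Argument for the Relational Syllogistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Once the syllogistic is given transitive verbs and negated nouns, no finite set of syllogistic rules captures its valid inferences, even with \emph{reductio ad absurdum}. Pratt-Hartmann and Moss proved this by a computer-assisted comparison of the theories of certain finite structures. We give a short, self-contained proof in which that comparison is replaced by an isomorphism: the flipping of one bit. The argument also shows that adding finitely many sentence-forms to the language cannot restore completeness.
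\end{abstract}

\tableofcontents

\section{Introduction}

An inference from sentences with two nouns each may lead to a fact which takes three nouns to state:
\begin{equation}
\begin{array}{l}
\textsf{Some student is a poet}\\
\textsf{Every student is a Quaker}\\
\textsf{Every student admires some teacher}\\
\textsf{No poet admires any non-poet}\\
\textsf{No Quaker admires any non-Quaker}\\ \hline
\textsf{Some teacher is both a poet and a Quaker.}
\end{array}
\label{eq:example}
\end{equation}
Further premises of the same kind will carry the combination of poet and Quaker from teachers to doctors, from doctors to judges, and so on. A reasoner confined to two nouns per sentence cannot write down these intermediate conclusions. It is natural to suspect that a long enough argument of this kind will defeat any given finite stock of rules.

Pratt-Hartmann and Moss~\cite{PHM} confirmed the suspicion. Their study of six syllogistic fragments culminates in the theorem that neither $\cR^\dagger$, the relational syllogistic with negated nouns, nor its extension $\cR^{*\dagger}$ with complex subjects, has a finite, sound and complete system of syllogistic rules, even if \emph{reductio ad absurdum} may be used without restriction~\cite[Theorem~6.12]{PHM}. The difficulty is to show that \emph{no} sentence of the language can stand in for the missing conclusions. To this end they determine exactly which formulas change truth-value when a certain structure is enlarged. This takes three inductions, whose base cases are checked by computer, and a further argument by inspection.

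The present paper gives a simpler proof of that theorem. (The other results of~\cite{PHM} are neither used nor re-proved.) We interpret the three nouns by the conditions $x=1$, $y=1$ and $x=y$ on a pair of bits. These conditions can hold together, but cease to do so if the third is changed to $x\neq y$. Yet a sentence which mentions only two of the nouns cannot detect the change: either it does not mention the third, or we can undo the change by flipping a bit which it does not mention. No analysis of the forms of sentences is needed.

Section~\ref{sec:prelim} contains the definitions and one lemma on derivations, and Section~\ref{sec:main} completes the proof. Section~\ref{sec:variants} adds two supplements: the theorem holds for every extension of $\cR^\dagger$ whose sentences contain boundedly many nouns and verbs, and it holds when only one verb is available.

\section{Preliminaries}
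\label{sec:prelim}

The definitions and notation are those of~\cite{PHM}.

\subsection{The two fragments}

\paragraph{Syntax}
Let $\bP$ and $\bR$ be disjoint, countably infinite sets. Their elements are \emph{nouns} and \emph{verbs} respectively, and \emph{atoms} collectively. A \emph{unary literal} $l$ is $p$ or $\bar p$ for a noun $p$, and a \emph{binary literal} $t$ is $r$ or $\bar r$ for a verb $r$. The \emph{e-terms} are the expressions $l$, $\exists(l,t)$ and $\forall(l,t)$. The fragment $\cR^{*\dagger}$ consists of the formulas $\exists(e,f)$ and $\forall(e,f)$, where $e$ and $f$ are e-terms. The fragment $\cR^\dagger$ consists of those in which at least one of $e$, $f$ is a unary literal. We write $\cF$ for either fragment. Observe that \emph{a formula contains at most two nouns and at most two verbs}.

\paragraph{Semantics}
A \emph{structure} $\fA$ has a non-empty domain $A$, and interprets nouns as subsets of $A$ and verbs as subsets of $A^2$. Barred atoms denote complements, and
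\begin{align*}
\exists(l,t)^\fA &= \{a\in A \mid (a,b)\in t^\fA \text{ for some } b\in l^\fA\},\\
\forall(l,t)^\fA &= \{a\in A \mid (a,b)\in t^\fA \text{ for all } b\in l^\fA\}.
\end{align*}
The formula $\exists(e,f)$ is true in $\fA$ when $e^\fA\cap f^\fA\neq\emptyset$, and $\forall(e,f)$ is true when $e^\fA\subseteq f^\fA$. For instance, $\forall(p,\forall(\bar p,\bar r))$ reads \textsf{No $p$ $r$s any non-$p$}, and says that every $r$-successor of a $p$ is a $p$. Satisfiability and entailment ($\models$) have their usual meanings. The truth-value of $\phi$ in $\fA$ depends only on the isomorphism type of the reduct of $\fA$ to the atoms occurring in $\phi$.

\paragraph{Negation and absurdity}
Double bars cancel. The bar extends to e-terms and formulas by
\[
\overline{\exists(\alpha,\beta)}=\forall(\alpha,\bar\beta),
\qquad
\overline{\forall(\alpha,\beta)}=\exists(\alpha,\bar\beta).
\]
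If $\phi$ is in $\cF$, then so is $\bar\phi$; it has the same atoms as $\phi$, and the opposite truth-value in every structure. An \emph{absurdity}, written $\bot$, is a formula $\exists(e,\bar e)$. Absurdities are unsatisfiable.

In~\cite{PHM}, $\exists(e,f)$ is identified with $\exists(f,e)$, and $\forall(e,f)$ with $\forall(\bar f,\bar e)$. Formulas so identified have the same atoms and the same models, so everything below holds with or without this convention.

\subsection{Rules and indirect derivations}

A \emph{syllogistic rule} in $\cF$ consists of finitely many $\cF$-formulas, its \emph{antecedents}, and one $\cF$-formula, its \emph{consequent}. Its \emph{instances} arise by uniformly substituting nouns for nouns and verbs for verbs, not necessarily injectively. An instance therefore contains no more distinct atoms than the rule does. For a set $\X$ of rules, the \emph{indirect derivation relation} $\Vdash_\X$ between sets of $\cF$-formulas and $\cF$-formulas is generated by three clauses:
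\begin{enumerate}
\item $\Phi\Vdash_\X\phi$ whenever $\phi\in\Phi$;
\item if $\{\phi_1,\dots,\phi_k\}/\phi$ is an instance of a rule of $\X$, and $\Phi_h\Vdash_\X\phi_h$ for $1\le h\le k$, then $\Phi_1\cup\dots\cup\Phi_k\Vdash_\X\phi$;
\item if $\Phi\cup\{\bar\phi\}\Vdash_\X\bot$ for some absurdity $\bot$, then $\Phi\Vdash_\X\phi$.
\end{enumerate}
The third clause is \emph{reductio ad absurdum}; omitting it gives \emph{direct} derivations. The relation $\Vdash_\X$ is \emph{sound} if it is contained in $\models$, and \emph{complete} if it contains $\models$. If it is sound, then the antecedents of any instance of a rule entail its consequent, by Clauses~1 and~2.

The usual way to show that no absurdity is derivable from a set of formulas is to exhibit a model. The following lemma allows $n$ structures to share that job.

\begin{lemma}
\label{lma:share}
Let $\X$ be a set of rules in $\cF$ with $\Vdash_\X$ sound, and suppose that each $\cF$-formula and each rule of $\X$ contains fewer than $n$ atoms. Let $\Theta$ be a set of $\cF$-formulas, $z_1,\dots,z_n$ distinct atoms, and $\fA_1,\dots,\fA_n$ structures such that, for all $i$ and $k$:
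\begin{enumerate}
\item[\textup{(a)}] $\fA_i$ satisfies every member of $\Theta$ not containing $z_i$;
\item[\textup{(b)}] $\fA_i$ and $\fA_k$ agree on every $\cF$-formula containing neither $z_i$ nor $z_k$.
\end{enumerate}
Then $\Theta\not\Vdash_\X\bot$ for every absurdity $\bot$.
\end{lemma}

\begin{proof}
Given a formula $\phi$, choose $i$ such that $z_i$ does not occur in $\phi$, and call $\phi$ \emph{accepted} if $\fA_i\models\phi$. By~(b), the choice of $i$ does not matter. Exactly one of $\phi$ and $\bar\phi$ is accepted, no absurdity is accepted, and by~(a) all members of $\Theta$ are accepted. So it suffices to show, by induction on derivations, that if $\Phi\Vdash_\X\phi$ and all members of $\Phi$ are accepted, then so is $\phi$.

Clause~1 is trivial. In Clause~2, the antecedents $\phi_1,\dots,\phi_k$ are accepted by the inductive hypothesis. The instance contains fewer than $n$ atoms, so some $z_i$ occurs nowhere in it. Then $\fA_i$ satisfies the antecedents, hence by soundness also $\phi$, and so $\phi$ is accepted. In Clause~3, if $\phi$ were not accepted, all members of $\Phi\cup\{\bar\phi\}$ would be. By the inductive hypothesis so would $\bot$, which is impossible.
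\end{proof}

\section{$\cR^\dagger$ and $\cR^{*\dagger}$: the parity argument}
\label{sec:main}

We write down an unsatisfiable set of formulas modelled on Argument~\eqref{eq:example}, and then supply the structures required by Lemma~\ref{lma:share}.

\paragraph{The formulas}
Fix $n\geq 1$, distinct nouns $p,q,o_0,\dots,o_n$ and distinct verbs $r_1,\dots,r_n$. Let $\Theta_n$ consist of the following $\cR^\dagger$-formulas:
\begin{align}
&\exists(o_0,p),\qquad \forall(o_0,q) \label{eq:start}\\
&\forall(o_{j-1},\exists(o_j,r_j)) && (1\le j\le n) \label{eq:step}\\
&\forall(p,\forall(\bar p,\bar r_j)),\qquad \forall(q,\forall(\bar q,\bar r_j)) && (1\le j\le n) \label{eq:keep}\\
&\forall(p,\forall(q,\bar r_n)). \label{eq:stop}
\end{align}

\begin{lemma}
\label{lma:unsat}
$\Theta_n$ is unsatisfiable.
\end{lemma}

\begin{proof}
In any model, \eqref{eq:start} gives an element $a_0$ satisfying $o_0$, $p$ and $q$. By~\eqref{eq:step} there are $a_1,\dots,a_n$ such that $a_j$ satisfies $o_j$ and is an $r_j$-successor of $a_{j-1}$. By~\eqref{eq:keep}, they all satisfy $p$ and $q$. The pair $(a_{n-1},a_n)$ then contradicts~\eqref{eq:stop}, which says that no $p$ is related by $r_n$ to any $q$.
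\end{proof}

\paragraph{The structures}
The structures $\fA_1,\dots,\fA_n$ all have the domain
\[
\{(j,x,y)\mid 0\le j\le n,\ x,y\in\{0,1\}\}.
\]
We call the four elements with first coordinate $j$ \emph{layer} $j$. In all of these structures, $p$ holds where $x=1$, and $q$ holds where $y=1$. In all of them, $r_j$ consists of the four edges
\[
(j-1,x,y)\longrightarrow(j,x,y),
\]
except that $r_n$ lacks the edge with $x=y=1$. They differ only on the nouns $o_j$:
\[
o_j^{\fA_i}=
\begin{cases}
\{(0,1,1)\} & \text{if } j=0,\\
\{(j,x,y)\mid x=y\} & \text{if } 0<j<i,\\
\{(j,x,y)\mid x\neq y\} & \text{if } i\le j\le n.
\end{cases}
\]
All other atoms are empty.

\begin{lemma}
\label{lma:almost}
$\fA_i$ satisfies every member of $\Theta_n$ except~\eqref{eq:step} for $j=i$.
\end{lemma}

\begin{proof}
The formulas~\eqref{eq:start} hold by the choice of $o_0$, the formulas~\eqref{eq:keep} because edges preserve $x$ and $y$, and~\eqref{eq:stop} because of the missing edge. For~\eqref{eq:step}, let $(j-1,x,y)$ satisfy $o_{j-1}$. If $j<i$, then $x=y$ and $j<n$. If $j>i$, then $x\neq y$. In either case $(j,x,y)$ satisfies $o_j$, and the edge leading to it is present.
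\end{proof}

\begin{lemma}
\label{lma:flip}
$\fA_i$ and $\fA_k$ agree on every $\cR^{*\dagger}$-formula $\phi$ containing neither $r_i$ nor~$r_k$.
\end{lemma}

\begin{proof}
We may assume that $i<k$, and that $\phi$ contains some $o_j$, since the two structures interpret all other atoms alike. As $\phi$ has at most two nouns, it then omits $p$ or $q$. The construction is symmetric in these, so suppose it omits $p$. Define a permutation of the domain by
\[
\pi(j,x,y)=
\begin{cases}
(j,1-x,y) & \text{if } i\le j<k,\\
(j,x,y) & \text{otherwise.}
\end{cases}
\]
Plainly $\pi$ preserves $q$. It maps each $o_j^{\fA_i}$ onto $o_j^{\fA_k}$, because it exchanges $x\neq y$ with $x=y$ in exactly those layers where these sets differ. It also preserves $r_j$ for $j\neq i,k$. Indeed, if $j<i$ or $j>k$, then layers $j-1$ and $j$ are both fixed pointwise; and if $i<j<k$, then both are flipped, and $r_j$ has all four of its edges. Thus $\pi$ is an isomorphism between the reducts of $\fA_i$ and $\fA_k$ to the atoms of $\phi$.
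\end{proof}

\begin{theorem}[Pratt-Hartmann and Moss]
\label{theo:main}
Let $\cF$ be $\cR^\dagger$ or $\cR^{*\dagger}$, and let $\X$ be a finite set of syllogistic rules in $\cF$. If $\Vdash_\X$ is sound, then it is not complete.
\end{theorem}

\begin{proof}
Take $n\geq5$ greater than the number of atoms in each rule of $\X$. By Lemma~\ref{lma:unsat}, $\Theta_n\models\exists(p,\bar p)$. Lemmas~\ref{lma:almost} and~\ref{lma:flip} give conditions (a) and~(b) of Lemma~\ref{lma:share}, with $z_i=r_i$. Hence $\Theta_n\not\Vdash_\X\exists(p,\bar p)$.
\end{proof}

\section{Larger and smaller languages: still no indirect systems}
\label{sec:variants}

The proof of Theorem~\ref{theo:main} is now complete. This section records two variations on it.

\subsection{More sentence-forms}

Lemma~\ref{lma:flip} took no account of what $\phi$ says, which suggests a generalization. By a \emph{bounded extension} of $\cR^\dagger$ we mean a language $\cF\supseteq\cR^\dagger$, interpreted over the same structures and closed under substitution of atoms, such that:
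\begin{enumerate}
\item[(i)] for some $m$, every formula contains at most $m$ atoms;
\item[(ii)] the truth-value of a formula depends only on the isomorphism type of the reduct to its atoms;
\item[(iii)] every formula $\phi$ has a negation $\bar\phi\in\cF$ with the same atoms.
\end{enumerate}
For example, one may add to $\cR^\dagger$ any finitely many sentences of first-order or second-order logic, with their negations and substitution instances. Rules and $\Vdash_\X$ are defined as before, and any unsatisfiable formulas may be counted as absurdities. Lemma~\ref{lma:share} holds for such languages with its proof unchanged.

\begin{theorem}
\label{theo:bounded}
Let $\X$ be a finite set of syllogistic rules in a bounded extension of $\cR^\dagger$. If $\Vdash_\X$ is sound, then it is not complete.
\end{theorem}

\begin{proof}
We use $m$ bits in place of two, with $m$ as in~(i). Take $n>m$ greater than the number of atoms in each rule of $\X$. Choose distinct nouns $p_1,\dots,p_m$, $o_0,\dots,o_n$, $u_1,\dots,u_m$ and distinct verbs $r_1,\dots,r_n,s_1,\dots,s_m$, and write $u_0$ for $o_n$. Let $\Theta$ consist of the following $\cR^\dagger$-formulas, where $1\le h\le m$, $1\le j\le n$, and $r$ ranges over the $n+m$ chosen verbs:
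\begin{gather*}
\exists(o_0,o_0),\qquad \forall(o_0,p_h),\qquad
\forall(o_{j-1},\exists(o_j,r_j)),\qquad
\forall(p_h,\forall(\bar p_h,\bar r)),\\
\forall(u_{h-1},\exists(u_{h-1},s_h)),\qquad
\forall(p_h,\forall(\bar u_h,\bar s_h)),\qquad
\forall(u_m,\bar u_m).
\end{gather*}

In a model of $\Theta$, call an element \emph{full} if it satisfies every $p_h$. By the first line, successors of full elements along the chosen verbs are full, and each of $o_0,\dots,o_n=u_0$ has a full element. By the second line, a full element of $u_{h-1}$ has an $s_h$-successor, and this is a full element of $u_h$. So $u_m$ is non-empty, contrary to the last formula. Hence $\Theta$ is unsatisfiable.

For $1\le i\le n$, define $\fA_i$ over the pairs $(j,v)$ with $0\le j\le n$ and $v\in\{0,1\}^m$. Let $p_h$ hold where $v_h=1$, and let $r_j$ consist of all the edges $(j-1,v)\to(j,v)$. Let $o_0$ hold only of $(0,(1,\dots,1))$. For $j\geq1$, let $o_j$ consist of those $(j,v)$ for which the number of zeros in $v$ is even, if $j<i$, and odd, if $j\geq i$. Let $u_h$ be the intersection of $o_n,p_1,\dots,p_h$, and let $s_h$ be the identity relation on $u_{h-1}$. All other atoms are empty.

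Edges preserve $v$, so the first line of $\Theta$ holds in $\fA_i$, apart from $\forall(o_{i-1},\exists(o_i,r_i))$. The second line holds by the definitions of $u_h$ and $s_h$; in particular, $u_m$ is empty because every element of $o_n$ has a zero bit. This gives condition~(a) of Lemma~\ref{lma:share}, with $z_i=r_i$.

For~(b), let $i<k$, and let $\phi$ contain neither $r_i$ nor $r_k$. The structures $\fA_i$ and $\fA_k$ differ only on $o_i,\dots,o_{k-1}$. If $\phi$ contains one of these nouns, then it omits some $p_h$. Flip $v_h$ in layers $i,\dots,k-1$. This fixes layer $n$, to which $u_1,\dots,u_m$ and $s_1,\dots,s_m$ are confined. So, just as in Lemma~\ref{lma:flip}, it is an isomorphism between the reducts to the atoms of $\phi$. By Lemma~\ref{lma:share}, no absurdity is derivable from $\Theta$.
\end{proof}

\subsection{Fewer verbs}

The set $\Theta_n$ uses $n$ verbs, whereas the counterexamples in~\cite{PHM} use two. The extra verbs are only a convenience.

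\begin{proposition}
Theorem~\ref{theo:main} remains true for any non-empty set $\bR$ of verbs.
\end{proposition}

\begin{proof}
Fix $r\in\bR$, and start from the structures $\fA_i$ of Section~\ref{sec:main}. Let $\fB_i$ have the same domain and the same $o_j$ as $\fA_i$. Interpret $r$ as the union of the relations $r_j$, and new nouns $p_j,q_j$ $(0\le j\le n)$ as the parts of $p,q$ in layer $j$. All other atoms are empty. Let $\Theta$ consist of the following formulas, where $1\le j\le n$:
\begin{gather*}
\exists(o_0,p_0),\qquad\forall(o_0,q_0),\qquad\forall(o_{j-1},\exists(o_j,r)),\\
\forall(p_{j-1},\forall(\bar p_j,\bar r)),\qquad
\forall(q_{j-1},\forall(\bar q_j,\bar r)),\qquad
\forall(p_{n-1},\forall(q_n,\bar r)).
\end{gather*}
The proofs of Lemmas~\ref{lma:unsat} and~\ref{lma:almost} show that $\Theta$ is unsatisfiable, and that $\fB_i$ satisfies all of it except $\forall(o_{i-1},\exists(o_i,r))$. For large $n$, we apply Lemma~\ref{lma:share} to the $n-1$ structures $\fB_1,\dots,\fB_{n-1}$, with $z_i=o_i$. Only~(b) remains to be checked.

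Let $i,k<n$, and let $\phi$ contain neither $o_i$ nor $o_k$. By negation and symmetry, it suffices to take $\phi=\exists(e,f)$, with a witness $a$ in $\fB_i$, and to find a witness in $\fB_k$. Say $a$ lies in layer $j-1$. The structures $\fB_i$ and $\fB_{i+1}$ differ only on $o_i$, so, replacing $i$ by $i+1$ if necessary, we may assume $i\neq j$. Likewise we may assume $k\neq j$.

If now $i=k$, or if $\phi$ contains none of $o_0,\dots,o_n$, then $a$ itself will serve. Otherwise $\phi$ omits all of $p_0,\dots,p_n$ or all of $q_0,\dots,q_n$. Let $\pi$ flip the corresponding bit in the layers from $\min(i,k)$ to $\max(i,k)-1$. As in Lemma~\ref{lma:flip}, $\pi$ carries the extension in $\fB_i$ of each noun of $\phi$ onto its extension in $\fB_k$. Since $j\neq i,k$, it also carries the $r$-successors of $a$ onto those of $\pi(a)$. (If $a$ is in layer $n$, both sets are empty.) Hence $\pi(a)$ satisfies $e$ and $f$ in $\fB_k$.
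\end{proof}

\section{Relation to other work}

\paragraph{The original proof}
Two ideas used here come from Pratt-Hartmann and Moss~\cite[Section~6]{PHM}. One is the source of the contradiction: a long chain of existential requirements along which two nouns are preserved. Our $\Theta_n$ is a variant of the formulas used in their Lemma~6.5. The other is that \emph{reductio} is of no help over a set which already contains each formula or its negation. The accepted formulas of Lemma~\ref{lma:share} form such a set, and that lemma is a semantic repackaging of their closing argument. Pratt-Hartmann applies the same strategy to numerical fragments in~\cite{PH09,PH13}.

The simplification lies in the choice of structures. In~\cite{PHM}, the main work is Lemma~6.6, with its three computer-assisted claims, which compares the theories of two structures formula by formula. Our Lemma~\ref{lma:flip} takes its place. We never determine which formulas are true in $\fA_i$, beyond those of $\Theta_n$. We know of no previous unconditional proof of Theorem~\ref{theo:main} other than the original one.

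\paragraph{Parity constructions}
Moving a parity defect along a path by flipping bits is a standard device, familiar from Tseitin's formulas~\cite{Tseitin} and from the graphs of Cai, F\"urer and Immerman~\cite{CFI}. Lemma~\ref{lma:flip} is an elementary instance of it.

\paragraph{Arguments from complexity}
Pratt-Hartmann~\cite[Section~3]{PH11} observes, for the languages he considers there, that a finite, sound and complete indirect system puts the satisfiability problem in \textsc{NPTime}. The same reasoning applies to $\cR^\dagger$ and $\cR^{*\dagger}$, which are \textsc{ExpTime}-hard~\cite{PHM}. This route yields Theorem~\ref{theo:main} only under the assumption that $\textsc{NPTime}\neq\textsc{ExpTime}$.

\paragraph{Enlarging the language}
Without negated nouns, the relational syllogistic has no finite, sound and complete direct system~\cite{PHM}, but Pratt-Hartmann~\cite{PH14} found an extension which does have one. Kruckman and Moss~\cite{KM} give another example of this phenomenon. Theorem~\ref{theo:bounded}, which to our knowledge is new, rules out such a remedy for $\cR^\dagger$ among bounded extensions. It says nothing about languages with arbitrarily nested terms, such as those of~\cite{KM}, or about calculi with individual variables, such as that of Moss~\cite{Moss}.

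\section{Conclusions}

We have shown that the absence of finite, sound and complete indirect syllogistic systems for $\cR^\dagger$ and $\cR^{*\dagger}$ follows from a symmetry. The unsatisfiable set $\Theta_n$ can be satisfied after breaking any one of its $n$ links, and a formula which mentions neither of two links cannot tell which was broken. A rule with fewer than $n$ atoms always overlooks some link, and so cannot expose the contradiction. Since the argument uses only isomorphisms of reducts, it extends to every bounded extension of $\cR^\dagger$.

\begin{thebibliography}{9}

\bibitem{CFI}
J.-Y. Cai, M. F\"urer and N. Immerman.
An optimal lower bound on the number of variables for graph identification.
\emph{Combinatorica}, 12(4):389--410, 1992.

\bibitem{KM}
A. Kruckman and L.~S. Moss.
Exploring the landscape of relational syllogistic logics.
\emph{Review of Symbolic Logic}, 14(3), 2021. arXiv:1809.00656.

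\bibitem{Moss}
L.~S. Moss.
Logics for two fragments beyond the syllogistic boundary.
In \emph{Fields of Logic and Computation}, LNCS 6300. Springer, 2010.

\bibitem{PH09}
I. Pratt-Hartmann.
No syllogisms for the numerical syllogistic.
In \emph{Languages: From Formal to Natural}, LNCS 5533. Springer, 2009.

\bibitem{PH11}
I. Pratt-Hartmann.
The Hamiltonian syllogistic.
\emph{Journal of Logic, Language and Information}, 20(4), 2011. arXiv:1011.2973.

\bibitem{PH13}
I. Pratt-Hartmann.
The syllogistic with unity.
\emph{Journal of Philosophical Logic}, 42(2), 2013. arXiv:1110.2317.

\bibitem{PH14}
I. Pratt-Hartmann.
The relational syllogistic revisited.
\emph{Linguistic Issues in Language Technology}, 9, 2014.

\bibitem{PHM}
I. Pratt-Hartmann and L.~S. Moss.
Logics for the relational syllogistic.
\emph{Review of Symbolic Logic}, 2(4):647--683, 2009.
Results are numbered here as in arXiv:0808.0521.

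\bibitem{Tseitin}
G.~S. Tseitin.
On the complexity of derivation in propositional calculus.
In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}, pages 115--125. Consultants Bureau, 1970. Russian original, 1968.

\end{thebibliography}
\end{document}
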